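\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Biext}{Biext}
\def\bc{{\cal B}}
\def\cc{{\cal C}}
\def\ec{{\cal E}}
\def\fc{{\cal F}}
\def\pc{{\cal P}}
\def\qc{{\cal Q}}
\def\rc{{\cal R}}
\def\uc{{\cal U}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\la{\longrightarrow}

\begin{document}

\title{Commutators of monoidal categories\\ above an arbitrary group}
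\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breen showed that a group-like monoidal groupoid with an abelian group of components $G$ is trivial
once its commutator is a trivial alternating biextension. We extend the commutator calculus to all
groups $G$ and all degrees, and we determine what it detects. In degree three, with divisible
coefficients, the commutator is trivial if and only if the class of the groupoid vanishes on all
graph manifolds. For abelian $G$, the commutator gives a bijective classification in every degree
$n\geq3$. For a finite subgroup of $GL_N(\C)$, it is a complete invariant in all degrees $n>2N$.
These two statements hold for all coefficient modules, and the last bound is optimal up to a
constant factor.
\end{abstract}

\addtocounter{section}{-1}
\section{Introduction}

Let $G$ be a group and $A$ an abelian group. A central extension of $G$ by $A$ attaches to two
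commuting elements $x,y$ of $G$ the commutator of their lifts. This element of $A$ is the value of
the class of the extension on the torus $T^2\to BG$ defined by $x$ and $y$. When $A$ is divisible,
the extensions with vanishing commutator are therefore classified by
\begin{equation}\label{bog}
\Hom\bigl(H_2(G)/\langle\mbox{tori}\rangle,\,A\bigr).
\end{equation}
This group is zero if $G$ is abelian. For finite $G$ and $A=\C^*$ it is the Bogomolov multiplier
\cite{bog}, which need not vanish.

\medskip
One degree higher, $H^3(G,A)$ classifies the group-like monoidal groupoids, or
{\it gr}-categories, with $\pi_0=G$ and $\pi_1=A$. The commutator of such a category $\cc$ is an
$A$-torsor $E_\cc$, introduced by Deligne \cite{del}. Breen \cite{br} studied it for $G$ abelian and
acting trivially on $A$. He proved that $E_\cc$ is a weak biextension, that it is an alternating
biextension when a certain trilinear map vanishes, and that $\cc$ is trivial if this alternating
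biextension is. He treated $H^4(G,A)$ in the same spirit, and left open in his introduction the
extension of this calculus to arbitrary degrees and to non-abelian groups.

For abelian $G$, the underlying filtration by the derived exterior powers $L\Lambda^qG$ is studied
in all degrees in \cite{br:fh}, and the biextensions attached to monoidal bicategories in \cite{ag}.
Osipov and Zhu \cite{oz} carried the weak biextension and the trilinear map over to commuting
elements of a non-abelian group. Peyre \cite{pey} examined the degree three classes of a finite
group whose residues on all centralizers vanish, and Moravec \cite{mor} the classes of any degree
which vanish on all tori. These conditions concern individual cohomology classes which can be
extracted from the commutator. We will be concerned with the commutator itself, with all its
structure.

\medskip
Let us first describe the results in degree three, for a trivial module $A$. We define alternating
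weak biextensions of an arbitrary group $G$, and show that $E_\cc$ is always one. An exact sequence
(theorem \ref{th:class}) tells which of them are commutators. For abelian $G$ it says that
$\cc\mapsto E_\cc$ is a {\it bijection} on equivalence classes, with no condition on the trilinear
map. For any $G$ and any divisible $A$, the {\it gr}-categories with trivial commutator are
classified by
\begin{equation}\label{graph}
\Hom\bigl(H_3(G)/\langle\mbox{graph manifolds}\rangle,\,A\bigr)
\end{equation}
(theorem \ref{th:graph}). This is the analog of (\ref{bog}). In particular, Breen's theorem holds
for $G$ and $A=\C^*$ exactly when $H_3(G)$ is generated by graph manifolds.

\medskip
The proofs rest on the fact that the commutator loses no information when $G$ is a product of free
groups. By descent from such groups we define, for every group $G$, every $G$-module $A$ and every
$\omega\in H^n(G,A)$, commutators $c_q(\omega)$ of all orders $q$. The class $c_2(\omega)$
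generalizes $E_\cc$. For a trivial module, the cocycles underlying $c_q(\omega)$ are partial
symmetrizations of a cocycle for $\omega$, as was anticipated in \cite{br}. Proposition
\ref{pr:skel} gives a geometric criterion for the vanishing of $c_q(\omega)$.

We then show (theorem \ref{th:high}) that $c_2$ is bijective for all $n\geq3$ when $G$ is abelian.
It is injective for all $n\geq3$ when $G$ is finite with abelian Sylow subgroups, and for all
$n\geq2N+1$ when $G$ is a finite subgroup of $GL_N(\C)$. Breen's theorem is thus true for each
finite group in all but finitely many degrees. On the other hand, there is no degree in which it is
true for all finite groups, and it fails in degree $n$ for a finite subgroup of $GL_{6n+6}(\C)$ and
a suitable module (theorem \ref{th:counter}). The linear growth of our bound is therefore optimal,
although we do not know the best constant.

\medskip
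We work with abstract groups, and do not consider the sheaf-theoretic variant of \cite{br}. Explicit
axioms for the alternating structure are given in degree three. In higher degrees this structure is
defined by descent.

\section{Cohomology and products of free groups}

We work in the $\infty$-category of spaces \cite{htt}, so that maps need not preserve base points.
The cochain complex of $X$ with values in a local system $A$ is denoted by $C^*(X,A)$, and its
canonical truncations by $\tau^{<q}$ and $\tau^{\geq q}$.

A {\it model group} is a restricted direct product $P=\bigoplus_{i\in I}F_i$ of free groups. Free
groups, free abelian groups and the trivial group are examples. A {\it model} is a space equivalent
to $BP$ for such a $P$. We bound the cardinality of the model groups by a fixed infinite cardinal
$\geq|G|$; the results hold for any such choice. Let $\pc$ be the full subcategory of models, and
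$\pc/X$ the $\infty$-category of models above $X$. By the Yoneda lemma,
\begin{equation}\label{yon}
\hocolim_{Y\in\pc/X}\Map(Z,Y)\simeq\Map(Z,X)
\end{equation}
for every model $Z$. Taking a point for $Z$, we see that $X$ is the homotopy colimit of the models
above it. If we set
\[
\bc_q(X)=\holim_{Y\in\pc/X}\tau^{<q}C^*(Y,A),\qquad
\ec_q(X)=\holim_{Y\in\pc/X}\tau^{\geq q}C^*(Y,A),
\]
we therefore obtain a natural exact triangle
\begin{equation}\label{tri}
\bc_q(X)\la C^*(X,A)\stackrel{c_q}{\la}\ec_q(X).
\end{equation}
When $X$ is a model, $\ec_q(X)=\tau^{\geq q}C^*(X,A)$. For a $G$-module $A$, we also set
\[
\Ext^{p,q}(G,A)=H^p\Bigl(\holim_{Y\in\pc/BG}H^q(Y,A)\Bigr).
\]
This is an instance of Andr\'e's method of models \cite{an}. The cohomology of $\bc_q(BG)$ is the
abutment of a spectral sequence whose initial terms are the $\Ext^{p,j}(G,A)$ with $j<q$. Those with
$j\geq q$ similarly abut to the cohomology of $\ec_q(BG)$.

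Let $\fc\subset\pc$ consist of the connected graphs.

\begin{lemma}\label{lem:res}
Let $\qc$ be $\pc$ or $\fc$. Let $P_\bullet\to G$ be an augmented simplicial group with all
$BP_k\in\qc$, such that $\Hom(Q,P_\bullet)\to\Hom(Q,G)$ is a weak equivalence whenever $BQ\in\qc$.
Then the homotopy limit of a contravariant functor on $\qc/BG$ is the totalization of its values on
$BP_\bullet$.
\end{lemma}

\begin{proof}
The space $\Map(BQ,BP)$ is the nerve $r\mapsto\Hom(Q,P)\times P^r$ of the conjugation action.
Since $P=\Hom(\Z,P)$, the hypothesis gives $|\Map(BQ,BP_\bullet)|\simeq\Map(BQ,BG)$. Passing to
homotopy fibres, we find that $|\Map_{/BG}(BQ,BP_\bullet)|$ is contractible for every object of
$\qc/BG$. This is the cofinality criterion \cite[4.1.3.1]{htt}.
\end{proof}

\begin{proposition}\label{pr:ab}
i) For every $G$, one has $\Ext^{p,0}(G,A)=0$ when $p>0$. Hence
$H^n(\bc_2(BG))=\Ext^{n-1,1}(G,A)$ for $n\geq1$.

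ii) If $G$ is abelian, then $\Ext^{p,q}(G,A)=0$ for $p>q$. Hence $H^n(\bc_q(BG))=0$ for
$n\geq2q-1$. If moreover $A$ is a trivial module, then
\[
\Ext^{p,q}(G,A)=\Ext^p(L\Lambda^qG,A).
\]
\end{proposition}

\begin{proof}
{\it i)} A free simplicial resolution $F_\bullet\to G$ is a trivial fibration of simplicial sets, so
it satisfies the hypothesis of the lemma for $\fc$. Since $H^0(F_k,A)=A^G$ for all $k$, the homotopy
limit of $H^0(-,A)$ over $\fc/BG$ is $A^G$. Applied to the model groups, this says that $H^0(-,A)$
on $\pc/BG$ is the homotopy right Kan extension of its restriction to $\fc/BG$. Its homotopy limit
over $\pc/BG$ is therefore also $A^G$.

{\it ii)} Write $G=L/R$ with $L$ free abelian, and let $P_\bullet$ be the \v Cech nerve of $L\to G$.
The abelianization of a model group is free, so the lemma applies with $\qc=\pc$. We have
$P_k=L\oplus R^k$, the degeneracies insert a zero in one of the places $R$, and $R^k$ acts trivially
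on $A$. By the K\"unneth formula,
\[
H^q(P_k,A)=\prod_{q_0+\cdots+q_k=q}
\Hom\bigl(\Lambda^{q_1}R\otimes\cdots\otimes\Lambda^{q_k}R,\ H^{q_0}(L,A)\bigr).
\]
The normalized cochains consist of the factors with $q_1,\ldots,q_k\geq1$, and there are none if
$k>q$. For a trivial module, $H^q(P_\bullet,A)=\Hom(\Lambda^qP_\bullet,A)$, which gives the last
assertion.
\end{proof}

A {\it complex of models} above $X$, with base a simplicial set $K$, is the homotopy colimit
$Y\to X$ of a diagram $K\to\pc/X$. When $\dim K\leq1$, this is a graph of spaces whose vertex and
edge spaces are models. The next statement is a form of Deligne's d\'ecalage.

\begin{proposition}\label{pr:skel}
Let $\omega\in H^n(G,A)$ and $q\leq n$. Then $c_q(\omega)=0$ if and only if $\omega$ pulls back to
zero on every complex of models above $BG$ whose base has dimension at most $n-q$.
\end{proposition}

\begin{proof}
If $c_q(\omega)=0$, then $\omega$ lifts to $\bc_q(BG)$. Its pullback to a complex with base $K$
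then lifts to $\holim_K\tau^{<q}C^*$, which has no cohomology above degree $q-1+\dim K<n$.

Conversely, let $K$ be the $(n-q)$-skeleton of the simplicial set $\pc/BG$. The fibre of the
restriction map $\ec_q(BG)\to\holim_K\tau^{\geq q}C^*$ is the limit of a tower indexed by the higher
skeleta. The layers of this tower are products of complexes $(\tau^{\geq q}C^*(Y,A))[-k]$ with
$k>n-q$, so they have no cohomology in degrees $\leq n$. The restriction map is thus injective on
$H^n$. It kills $c_q(\omega)$, since $\omega$ vanishes on the complex of models with base $K$.
\end{proof}

\section{Alternating biextensions of a non-abelian group}

Until the end of \S\ref{sec:graph}, $A$ is a trivial module, written additively. The centralizer of
$y\in G$ is denoted by $Z(y)$. Consider a family of $A$-torsors $E_{x,y}$, indexed by the commuting
pairs of elements of $G$, together with the following data:
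\begin{itemize}
\item a partial law $E_{x,y}\times E_{x',y}\to E_{xx',y}$, written $u\cdot v$, which is
$A$-equivariant in each variable;
\item maps $\iota:E_{x,y}\to E_{y,x}$ such that $\iota(u+a)=\iota u-a$;
\item elements $t_x\in E_{x,x}$;
\item an action $u\mapsto{}^gu$ of $G$ by torsor isomorphisms $E_{x,y}\to E_{gxg^{-1},gyg^{-1}}$,
which preserves the three previous data.
\end{itemize}
A second partial law $E_{x,y}\times E_{x,y'}\to E_{x,yy'}$ is defined by
$u*v=\iota(\iota u\cdot\iota v)$.

\begin{definition}\label{def:biext}
These data form an alternating weak biextension of $G$ by $A$ if the following conditions hold.

{\rm(B1)} The first law is associative, and $(u\cdot v)*(u'\cdot v')=(u*u')\cdot(v*v')$ whenever
both sides are defined.

{\rm(B2)} One has $\iota^2=1$ and $\iota t_x=t_x$, and
$t_{xy}=(t_x\cdot\iota u)*(u\cdot t_y)$ for $u\in E_{x,y}$.

{\rm(B3)} One has ${}^gu\cdot v=v\cdot u$ for $u\in E_{x,y}$ and $v\in E_{g,y}$.
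\end{definition}

By (B1), the sets $E_{-,y}$ and $E_{x,-}$ are central extensions of $Z(y)$ and $Z(x)$ by $A$.
Condition (B3) says that $Z(y)$ acts on $E_{-,y}$ by inner automorphisms. When $G$ is abelian and
the partial laws are commutative, the action is therefore trivial, and we recover the description of
alternating biextensions in \cite[proposition 2.2]{br}.

A {\it trivialization} of $E$ is a $G$-invariant section $s(x,y)\in E_{x,y}$ which is multiplicative
in each variable and satisfies $\iota s(x,y)=s(y,x)$ and $s(x,x)=t_x$. Under the contracted product
of torsors, alternating weak biextensions form a Picard groupoid ${\bf Biext}(BG)$. We write
$\Biext(G,A)$ for its group of isomorphism classes.

\medskip
Let $\cc$ be a {\it gr}-category with invariants $G$ and $A$. For commuting elements $x,y$,
represented by objects $X,Y$, set $E_{x,y}=\mathrm{Isom}(YX,XY)$. Since $G$ acts trivially on $A$,
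this torsor does not depend on the representatives, up to a canonical isomorphism. As in \cite{br},
$u\cdot v$ is the composite $YXX'\to XYX'\to XX'Y$. We put $\iota u=u^{-1}$ and $t_x=1_{XX}$, and we
let $g$ act through conjugation by an object which represents it. The result is the
{\it commutator} $E_\cc$.

\begin{proposition}
The commutator $E_\cc$ is an alternating weak biextension.
\end{proposition}

\begin{proof}
The data commute with pullback along group homomorphisms, and all the axioms are evident for the
trivial {\it gr}-category. Each axiom involves finitely many elements of $G$, subject to commutation
relations, and hence a homomorphism $\Gamma\to G$. For (B1)--(B3), $\Gamma$ is a product of at most
two free groups. For the conditions on the action, it is the free product of such a group with a
free group. In all cases $H^3(\Gamma,A)=0$, so that the pullback of $\cc$ to $\Gamma$ is trivial and
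the axiom holds.
\end{proof}

No base point is needed in these constructions. An equivariant family $E_{x,y}$ is the same as an
$A$-torsor on the groupoid $\Map(T^2,BG)$. The other data are isomorphisms between torsors deduced
from this one above spaces $\Map(Z,BG)$, where $Z$ is a model, and (B1)--(B3) are identities at the
points of such spaces. This defines ${\bf Biext}(X)$ for every groupoid $X$. Torsors and their
isomorphisms satisfy descent along homotopy colimits, so (\ref{yon}) gives
\begin{equation}\label{desc}
{\bf Biext}(X)\simeq\holim_{Y\in\pc/X}{\bf Biext}(Y).
\end{equation}

Let ${\bf H}(X)$ be the fundamental groupoid of $\Map(X,K(A,3))$. Its objects are the 2-groupoids
with fundamental groupoid $X$ and with $\pi_2$ identified with the constant system $A$. In such a
2-groupoid, the self-arrows of each object form a {\it gr}-category, and the 1-arrows induce monoidal
equivalences by conjugation. Taking commutators, we obtain a functor
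\begin{equation}\label{comm}
{\bf H}(X)\la{\bf Biext}(X)
\end{equation}
which is natural in $X$. It is additive, since it is natural in $A$ and compatible with products of
coefficient groups.

\section{The classification of alternating weak biextensions}

A function on the commuting $q$-tuples of a group will be called an {\it alternating form} if it
vanishes when two arguments are equal and is, in each argument, a homomorphism on the centralizer of
the other arguments. The class in $H_q$ of the torus defined by a $q$-tuple is an example, since it
is a Pontrjagin product.

\begin{lemma}\label{lem:forms}
Let $P=\bigoplus_{i\in I}F_i$ be a model group. The group $H_q(P)$ is generated by tori, and
evaluation on tori identifies $H^q(P,A)=\Hom(H_q(P),A)$ with the group of $A$-valued alternating
forms in $q$ variables. Such a form is determined by its values on the products
$F_{i_1}\times\cdots\times F_{i_q}$ with distinct indices.
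\end{lemma}

\begin{proof}
Order the set $I$. The homology of $P$ is free, and
\[
H_q(P)=\bigoplus_{i_1<\cdots<i_q}F_{i_1}^{ab}\otimes\cdots\otimes F_{i_q}^{ab}.
\]
If $x$ and $y$ commute, then every component $x_i$ commutes with every component $y_j$, so an
alternating form may be expanded along the components of its arguments. Two commuting elements of
$F_i$ generate a cyclic group, so the terms with a repeated index vanish. By antisymmetry, the form
is determined by its restrictions to the products with $i_1<\cdots<i_q$. These are multilinear, and
so define a unique homomorphism on $H_q(P)$.
\end{proof}

Let $E$ be an alternating weak biextension. For a commuting triple $(g,x,y)$, the element $g$ acts
on $E_{x,y}$ by a translation $\varphi_E(g,x,y)\in A$. This is additive in each variable, because
the action preserves the partial laws. It vanishes for $x=y$ by the invariance of $t$, and for $g=x$
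by (B3). Thus $\varphi_E$ is an alternating form.

By (B3), $\varphi_E(-,-,y)$ is the commutator map of $E_{-,y}$. For $E=E_\cc$ this map is computed
in \cite[\S4]{br}, which applies to the abelian group generated by $g,x,y$. Up to a fixed sign, it is
the value of the class of $\cc$ on the torus $(g,x,y)$.

\begin{proposition}\label{pr:local}
The functor (\ref{comm}) is an equivalence when $X=BP$ is a model.
\end{proposition}

\begin{proof}
The automorphisms of a biextension are the conjugation invariant alternating forms in two variables.
An element of $H^2(P,A)$ acts on $E_\cc$, up to sign, through its values on tori. By lemma
\ref{lem:forms}, our functor is therefore bijective on automorphism groups. By the same lemma,
$\cc\mapsto\varphi_{E_\cc}$ is a bijection from $H^3(P,A)$ to the alternating forms in three
variables. It remains to trivialize any $E$ for which $\varphi_E=0$.

\smallskip
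{\it Step 1.} Let $F,F'$ be free groups with bases $S,S'$, mapping to $P$ with commuting images.
Then any section of $E$ above $S\times S'$ extends uniquely to a bimultiplicative section $s$ above
$F\times F'$. Indeed, extend $s(-,b)$ to a homomorphism for each $b\in S'$, and then $s(x,-)$ to a
homomorphism for each $x\in F$. By (B1), the map $y\mapsto s(x,y)\cdot s(x',y)$ is a homomorphism.
It agrees with $s(xx',-)$ on $S'$, and hence everywhere.

For $i<j$ we choose such a section $s_{ij}$ above $F_i\times F_j$, and we set
$s_{ji}(y,x)=\iota s_{ij}(x,y)$.

\smallskip
{\it Step 2.} For $z\in P$, let $s_z(a,b)\in E_{z^a,z^b}$ be the bimultiplicative section above
$\Z\times\Z$ with $s_z(1,1)=t_z$. By uniqueness, $\iota s_z(a,b)=s_z(b,a)$. By (B2), the function
$a\mapsto t_{z^a}-s_z(a,a)$ is then additive, so it vanishes. It follows that
$s_{z^k}(a,b)=s_z(ka,kb)$.

Every non-trivial element of $F_i$ lies in a unique maximal cyclic subgroup, which is its
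centralizer. The rule $s_{ii}(z^a,z^b)=s_z(a,b)$ therefore defines a section above the commuting
pairs of $F_i$, compatible with $\iota$ and $t$. It is multiplicative in $x$ when $y\neq1$, since
$Z(y)\cap F_i$ is then cyclic. When $y=1$, the element $s_{ii}(x,1)$ is the identity $e_x$ of the
group $E_{x,-}$. By (B1), $e_x\cdot e_{x'}$ is idempotent for the law $*$, and so equals $e_{xx'}$.

\smallskip
{\it Step 3.} For commuting $x,y\in P$, consider the array $s_{ij}(x_i,y_j)$. We multiply over $i$
by the first law and over $j$ by the second, and call the result $s(x,y)\in E_{x,y}$. Indices
outside the supports of $x$ and $y$ only contribute identity elements. By (B1) the two
multiplications may be performed in either order, so that $\iota s(x,y)=s(y,x)$.

Since $\varphi_E=0$, elements of $E_{-,y_j}$ which lie above distinct factors $F_i$ commute. The map
$x\mapsto\prod_is_{ij}(x_i,y_j)$ is thus a homomorphism on $Z(y)$. By (B1), $s$ is multiplicative in
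$x$, and by applying $\iota$ we see that it is multiplicative in $y$. By (B2), the function
$t_x-s(x,x)$ is additive on commuting elements. It vanishes on each $F_i$, and hence on $P$.

\smallskip
{\it Step 4.} Let $g\in F_k$. The difference between $s$ and its transform by $g$ is an alternating
form. By lemma \ref{lem:forms}, it suffices to show that it vanishes on $F_i\times F_j$ for
$i\neq j$, and by antisymmetry we may suppose that $j\neq k$. For $y\in F_j$, the element $g$ then
lies in $Z(y)$ and acts on $E_{-,y}$ as conjugation by $s(g,y)$. Since $s(-,y)$ is a homomorphism,
${}^g(s(x,y))=s(gxg^{-1},y)$. Thus $s$ is invariant, and is a trivialization.
\end{proof}

\begin{theorem}\label{th:class}
For every group $G$ there is a natural isomorphism $\Biext(G,A)\simeq H^3(\ec_2(BG))$, under which
the map $\cc\mapsto E_\cc$ becomes $c_2$. The sequence
\[
\Ext^{2,1}(G,A)\to H^3(G,A)\to\Biext(G,A)\to\Ext^{3,1}(G,A)\to H^4(G,A)
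\]
is exact. If $G$ is abelian, every alternating weak biextension is the commutator of a
gr-category, which is unique up to equivalence.
\end{theorem}

\begin{proof}
By (\ref{desc}) and proposition \ref{pr:local}, ${\bf Biext}(BG)$ is the homotopy limit of the
groupoids ${\bf H}(Y)$ for $Y\in\pc/BG$. Now ${\bf H}(Y)$ is the space underlying the complex
$(\tau^{\geq2}C^*(Y,A))[3]$, and passage to the underlying space commutes with homotopy limits. This
proves the first assertion. The others follow from (\ref{tri}) and proposition \ref{pr:ab}.
\end{proof}

\section{The commutator and graph manifolds}\label{sec:graph}

By a {\it graph manifold} \cite{wal} we mean a compact oriented 3-manifold, possibly disconnected,
which can be cut along disjoint tori into pieces $\Sigma\times S^1$, where each $\Sigma$ is a
connected oriented surface with non-empty boundary. Examples are the 3-torus, the lens spaces and
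all oriented Seifert manifolds.

\begin{lemma}\label{lem:bord}
Let $P$ be a model group. A finite family of oriented tori mapping to $BP$, whose total class in
$H_2(P)$ is zero, bounds a graph manifold mapping to $BP$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the group of such families, with no condition on their class, modulo bordism through
graph manifolds. A commuting pair $(x,y)$ defines an element $T(x,y)\in\Omega$, and every singular
oriented torus is of this form. The product of a pair of pants with a circle shows that $T$ is
additive in each variable. A solid torus shows that $T(x,x)=0$. Thus $T$ is an alternating form with
values in $\Omega$, and by lemma \ref{lem:forms} it factors through $H_2(P)$.
\end{proof}

\begin{theorem}\label{th:graph}
Let $G$ be any group and let $\cc$ be a gr-category with class $\omega\in H^3(G,A)$. If $E_\cc$ is
trivial, then $\langle f^*\omega,[M]\rangle=0$ for every closed graph manifold $M$ and every map
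$f:M\to BG$. The converse holds when $A$ is divisible. In that case the kernel of
$H^3(G,A)\to\Biext(G,A)$ is the group (\ref{graph}).
\end{theorem}

\begin{proof}
By theorem \ref{th:class} and proposition \ref{pr:skel}, $E_\cc$ is trivial if and only if $\omega$
vanishes on every graph of models $Y\to BG$. A closed graph manifold is such a space, since the tori
and the pieces $\Sigma\times S^1$ are models. This proves the first assertion.

If $A$ is divisible, then $H^3(-,A)=\Hom(H_3(-),A)$. It is therefore enough to prove that $H_3(Y)$
is generated by closed graph manifolds. Let $Y_v$ and $Y_e$ be the vertex and edge spaces of $Y$,
and consider the Mayer--Vietoris sequence
\[
\bigoplus_vH_3(Y_v)\la H_3(Y)\stackrel{\partial}{\la}\bigoplus_eH_2(Y_e)\la\bigoplus_vH_2(Y_v).
\]
Given $z\in H_3(Y)$, represent each of the finitely many non-zero components of $\partial z$ by a
family of tori $T_e\to Y_e$. Map the cylinder $T_e\times[0,1]$ to the cylinder $Y_e\times[0,1]$ in
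$Y$. The ends of these cylinders which lie in a given $Y_v$ have total class zero, so by lemma
\ref{lem:bord} they can be filled in by a graph manifold mapping to $Y_v$.

We obtain in this way a closed graph manifold $M\to Y$ with $\partial[M]=\partial z$. The difference
$z-[M]$ comes from the groups $H_3(Y_v)$, which are generated by 3-tori.
\end{proof}

\begin{remark}{\rm
If $G$ is the fundamental group of a closed aspherical graph manifold, a {\it gr}-category is thus
determined by its commutator. The opposite happens for a closed oriented hyperbolic 3-manifold.
Graph manifolds have zero simplicial volume \cite{soma}, so they only map to it with degree zero,
and every class in $H^3(G,\C^*)=\C^*$ has a trivial commutator.}
\end{remark}

\section{Higher multiextensions}

We now let $A$ be any $G$-module and $n\geq3$. The group $H^n(G,A)$ classifies the group-like
monoidal $(n-2)$-groupoids whose only homotopy groups are $\pi_0=G$ and $\pi_{n-2}=A$
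\cite[\S7]{br}. In view of proposition \ref{pr:ab}, we call the elements of $\Ext^{p,q}(G,A)$
classes of {\it alternating $(p,q)$-extensions}. In view of theorem \ref{th:class}, we call those of
$H^{p+q}(\ec_q(BG))$ classes of alternating {\it weak} $(p,q)$-extensions. The {\it commutator of
order $q$} of $\omega\in H^n(G,A)$ is the alternating weak $(n-q,q)$-extension $c_q(\omega)$.

The exact triangle
\[
\bigl(\holim H^q(-,A)\bigr)[-q]\la\ec_q(BG)\la\ec_{q+1}(BG)
\]
shows that $c_q(\omega)$ comes from a genuine alternating $(n-q,q)$-extension if and only if
$c_{q+1}(\omega)=0$. At the last stage, $c_2(\omega)=0$ if and only if $\omega$ comes from
$\Ext^{n-1,1}(G,A)$. For an abelian group and a trivial module, this is the group
$\Ext^{n-1}(G,A)$ of strictly commutative structures. We thus have, in every degree, the pattern of
obstructions found in \cite{br} for $n=3,4$.

\medskip
For a trivial module, the cocycles underlying these commutators can be made explicit. Let $W^q(G)$
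be the subcomplex of the $q$-th tensor power of the unnormalized bar complex of $G$ spanned by the
symbols $[w_1|\cdots|w_q]$, where the $w_i$ are non-empty words in elements of $G$ and letters from
distinct words commute. Put $D_q(G)=\Hom(W^q(G),A)$. For $q=2$, a 3-cocycle of this complex consists
of two partial laws on a trivial torsor, which are associative and compatible with each other.

\begin{proposition}
There is a natural map $\ec_q(BG)\to D_q(G)$. If $f$ is a cocycle for $\omega$, this map sends
$c_q(\omega)$ to the class of the cocycle
\begin{equation}\label{shuffle}
[w_1|\cdots|w_q]\longmapsto\sum_\sigma\mathrm{sgn}(\sigma)\,f\bigl(\sigma(w_1\cdots w_q)\bigr),
\end{equation}
where $\sigma$ runs through the permutations which preserve the order of the letters of each word.
\end{proposition}

\begin{proof}
The Eilenberg--Mac Lane shuffle map shows that (\ref{shuffle}) defines a natural map of complexes
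$C^*(G,A)\to D_q(G)$. Its target vanishes in degrees $<q$, so it factors naturally through
$\tau^{\geq q}C^*(G,A)$. Apply this to the model groups, and restrict the homotopy limit which
defines $\ec_q(BG)$ to the ordinary category of homomorphisms $P\to G$. We get a map
$\ec_q(BG)\to\holim D_q(P)$.

Each component of $D_q(P)$ is a finite product of groups of functions on sets $\Hom(Q,P)$, where $Q$
is a product of $q$ free groups. The Yoneda lemma therefore gives $\holim D_q(P)\simeq D_q(G)$. The
description of the image of $c_q(\omega)$ follows by naturality.
\end{proof}

For $(n,q)=(3,2)$, $(4,2)$ and $(4,3)$, the expressions (\ref{shuffle}) are, up to sign, those of
\cite[\S\S3, 8]{br}. We return to arbitrary modules, and ask when $\omega$ is determined by its
commutators.

\begin{theorem}\label{th:high}
Let $A$ be any $G$-module and $q\geq2$.

i) If $G$ is abelian, then $c_q:H^n(G,A)\to H^n(\ec_q(BG))$ is bijective for $n\geq2q-1$.

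ii) Let $G$ be finite. Suppose that each Sylow subgroup $S$ has a complex representation of
dimension $N\geq1$ which is faithful on $[S,S]$. Then $c_q$ is injective on $H^n(G,A)$ for
$n\geq2q+2N-3$.

In particular, $c_2(\omega)=0$ implies $\omega=0$ for all $n\geq3$ in the first case, and for all
$n\geq2N+1$ in the second.
\end{theorem}

\begin{proof}
Part {\it i)} follows from (\ref{tri}) and proposition \ref{pr:ab}. For {\it ii)}, we pass to a
space with abelian stabilizers, following an idea of Quillen \cite{qui}. A class is determined by
its restrictions to the Sylow subgroups, so we may suppose that $G=S$. Let $U$ be the given
representation.

We use the following case of \cite[theorem 1.1]{ry}: a faithful action of a finite group on an
irreducible complex variety can be transformed, by a sequence of equivariant blow-ups, into an
action with abelian stabilizers on a smooth variety. Apply this to the image of $G$ in $PGL(U)$. We
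obtain an equivariant birational morphism $\pi:Y\to{\bf P}(U)$ with $Y$ smooth and projective.

Let $H\subset G$ be the stabilizer of a point $y\in Y$. The group $[H,H]$ acts on $U$ by scalars,
and it acts trivially on the line $\pi(y)$. It therefore acts trivially on $U$, so that $H$ is
abelian.

Let $r:Y_{hG}\to BG$ be the Borel fibration, and let $h\in H^2(Y_{hG},\Z)$ be the first Chern class
of $\pi^*{\cal O}(1)$. Since $\pi$ has degree one, integration along the fibre gives
$r_!(h^{N-1}\cup r^*\omega)=\omega$. Hence $r^*$ is injective.

The manifold $Y$ has an equivariant triangulation \cite{ill}. After barycentric subdivision, it is
the realization of a semi-simplicial $G$-set of dimension $2N-2$ with abelian stabilizers. Thus
$Y_{hG}$ is the realization of a semi-simplicial space $X_\bullet$ of that dimension, in which each
$X_k$ is a disjoint union of classifying spaces of abelian groups. The composite
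\[
\bc_q(BG)\la C^*(BG,A)\la C^*(Y_{hG},A)
\]
factors through the totalization of $\bc_q(X_\bullet)$. Models are connected, so $\bc_q$ takes
disjoint unions to products. By proposition \ref{pr:ab}, this totalization has no cohomology above
degree $(2q-2)+(2N-2)$. In the stated range, $c_q(\omega)=0$ therefore implies $r^*\omega=0$, and
hence $\omega=0$.
\end{proof}

\begin{remark}{\rm
The range in {\it i)} is exact. Let $G$ be finite, cyclic and non-trivial, and let $A=\Z$. Taking
$L=\Z$ in the proof of proposition \ref{pr:ab}, one sees that $\Ext^{p,j}(G,\Z)=0$ for $p<j-1$. So
$H^{2q-2}(\ec_q(BG))=0$, whereas $H^{2q-2}(G,\Z)\neq0$.}
\end{remark}

\section{Monoidal structures with a trivial commutator}

We finally show that some restriction on the degree is needed for finite groups. Call a homomorphism
$\rho:G\to V$ {\it anisotropic} if the images of any two commuting elements generate a cyclic group.
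For a finite abelian $p$-group $V$, let $\uc$ be the category of coverings $BC\to BV$, where $C$ is
a non-trivial cyclic subgroup of $V$.

\begin{lemma}\label{lem:anis}
Let $V$ be a finite abelian $p$-group, $A$ a $V$-module and $\rho:G\to V$ an anisotropic
homomorphism. If $\omega\in H^n(V,A)$ has image zero in $H^n(\holim_\uc\ec_2)$, then
$c_2(\rho^*\omega)=0$.
\end{lemma}

\begin{proof}
Let $P=\bigoplus F_i\to V$ be anisotropic, and let $H_i$ be the image of $F_i$. We claim that the
image of $P$ is cyclic if at least two of the $H_i$ are non-trivial. Indeed, given $i$, choose an
element $z$ of order $p$ in some $H_j$ with $j\neq i$. Every element of order $p$ in $H_i$ lies in
$\langle z\rangle$, so $H_i$ is cyclic. Any two of the $H_i$ then generate a cyclic $p$-group, so
they form a chain. This proves the claim.

Let $\rc$ be the full subcategory of spaces above $BV$ consisting of $\uc$ and of the anisotropic
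models. There is a functor $\pc/BG\to\rc$, so $c_2\circ\rho^*$ factors through $\holim_\rc\ec_2$.
Let $\rc'\subset\rc$ consist of $\uc$ and of all graphs above $BV$.

We show that $\rc'$ is cofinal in $\rc$. Let $BP\to BV$ be an anisotropic model, and consider the
category of factorizations $BP\to Y\to BV$ with $Y\in\rc'$. Replacing $Y$ by the covering associated
to the image of $P$ is a coreflection. Our category therefore has the homotopy type of the ordered
set of normal subgroups $K\subset\ker(P\to V)$ for which $B(P/K)\to BV$ lies in $\rc'$.

If $P$ has cyclic image in $V$, this set has a largest element, namely $\ker(P\to V)$. Otherwise
only one factor $F_i$ has non-trivial image, and each $P/K$ is free. The image of $F_i$ in $P/K$ is
not cyclic, so its centralizer is trivial and $K$ contains all the other factors. The set then has a
smallest element, namely $\bigoplus_{j\neq i}F_j$. In both cases it is contractible, which proves
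cofinality.

The functor $\ec_2$ vanishes on graphs, and no object of $\uc$ maps to a graph above $BV$. The
restriction of $\ec_2$ to $\rc'$ is thus the right Kan extension of its restriction to $\uc$. Hence
$\holim_\rc\ec_2\simeq\holim_{\rc'}\ec_2\simeq\holim_\uc\ec_2$.
\end{proof}

\begin{theorem}\label{th:counter}
Let $n\geq3$.

i) For every prime $p$, there exist a finite $p$-group $G$ and a non-zero class
$\omega\in H^n(G,\C^*)$ with $c_2(\omega)=0$.

ii) There exist a finite $2$-group $G\subset GL_{6n+6}(\C)$, a finite $G$-module $A$ and a non-zero
class $\omega\in H^n(G,A)$ with $c_2(\omega)=0$.
\end{theorem}

The groups in {\it i)} are variants of those of Higman \cite{hig}, and the use of inflated exterior
forms follows \cite{bog} and \cite{pey}. In {\it ii)} we use shifted subgroups \cite{car} and the
ghost lemma, in the spirit of \cite{abim}.

\medskip
\begin{proof}
{\it i)} Let $R$ be the ring of Witt vectors of $\F_{p^m}$, with $m\geq2$, and let $\sigma$ be its
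Frobenius automorphism. Let $G$ be the set $(R/p^3)^2$ with the law
\[
(x,a)(y,b)=(x+y,\ a+b+x\,\sigma(y)).
\]
Put $V=R/p^2\simeq(\Z/p^2)^m$, and let $\rho(x,a)$ be the class of $x$.

We first check that $\rho$ is anisotropic. Commuting elements give $x,y\in R$ for which
$\beta(x,y)=x\sigma(y)-y\sigma(x)$ is divisible by $p^3$. After a substitution in $GL_2(\Z_p)$, we
may write $x=p^re$ and $y=p^se'$, where $r\leq s\leq\infty$ and $e,e'$ are linearly independent over
$\F_p$ modulo $p$. Then $\beta(e,e')$ is a unit. Hence $r+s\geq3$, so that $s\geq2$ and $y$ vanishes
in $V$.

The group $H^1(V,\F_p)$ generates an exterior algebra of rank $m$ in $H^*(V,\F_p)$, even for $p=2$.
We claim that every element $\alpha$ of this algebra satisfies the hypothesis of lemma
\ref{lem:anis}. The category $\uc$ is the disjoint union of the subcategories $\uc_0$ formed by the
cyclic groups $C$ which contain a given group $C_0$ of order $p$. All of these $C$ lie in
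$D=\{v\in V:pv\in C_0\}$, and $V/D\simeq(\Z/p)^{m-1}$. We may therefore write
$\alpha=\alpha_0+\alpha_1\xi$, where $\xi$ has degree one and the $\alpha_i$ are inflated from
$V/D$.

Each map $BC\to B(V/D)$ factors through a point in an essentially unique way. The images of the
$\alpha_i$ in $\holim_{\uc_0}C^*$ thus come from $H^*(|\uc_0|,\F_p)$. The map
$\holim_{\uc_0}C^*\to\holim_{\uc_0}\ec_2$ is linear over this ring, and it kills $1$ and $\xi$ for
reasons of degree. It therefore kills $\alpha$, as claimed.

It remains to find an $\alpha$ of degree $n$ which survives in $H^n(G,\C^*)$. The kernel of $\rho$
is abelian of rank $2m$. In the mod $p$ Hochschild--Serre spectral sequence of $\rho$, the terms of
total degree $n-1$ thus have total dimension at most $d=\binom{3m+n-2}{n-1}$. This number bounds the
dimension of the kernel of inflation in degree $n$, and that of $H^{n-1}(G,\F_p)$. The kernel of
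$H^n(G,\F_p)\to H^n(G,\C^*)$ is $H^{n-1}(G,\C^*)/p$. It has the same order as the $p$-torsion of
the finite group $H^{n-1}(G,\C^*)$, and so also has dimension at most $d$. Since $\binom mn>2d$ for
large $m$, the required $\alpha$ exists.

\medskip
{\it ii)} Put $m=n+1$ and $V=\F_2^m$. A random linear map $V\to\F_2^2$ sends a given independent
pair to a dependent one with probability $5/8$. Since $4^m(5/8)^{3m}<1$, there exist $3m$ linear
maps such that every independent pair remains independent under at least one of them. They embed $V$
in $(\F_2^2)^{3m}$.

The dihedral group $D_8\subset GL_2(\C)$ of order $8$ is a central extension of $\F_2^2$, in which
two elements commute exactly when their images are dependent. Let $G$ be the inverse image of $V$ in
$D_8^{3m}\subset GL_{6m}(\C)$. The projection $\rho:G\to V$ is anisotropic, and its kernel $W$ is
central.

Let $k=\F_{2^m}$, and let $J$ be the augmentation ideal of $kV$, so that $J/J^2=k\otimes V$. An
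additive isomorphism $V\to k$ defines a $k$-linear form on $J/J^2$. Lift a basis of its kernel to
elements $u_1,\ldots,u_n\in J$. They generate a subalgebra
\[
\Lambda=k[u_1,\ldots,u_n]/(u_1^2,\ldots,u_n^2).
\]
For every subgroup $C=\langle g\rangle$ of order $2$, the $u_i$ and $g-1$ give a basis of $J/J^2$,
so that $kV=\Lambda\otimes kC$.

Let $M$ be a $\Lambda$-module and put $A=\Hom_\Lambda(kV,M)$. This module is coinduced on each $C$,
so that $H^j(C,A)=0$ for $j>0$. By (\ref{tri}) and proposition \ref{pr:ab}, the complex $\ec_2(BC)$,
which lies in degrees $\geq2$, is then zero. By lemma \ref{lem:anis}, every class inflated from
$H^n(V,A)=\Ext^n_\Lambda(k,M)$ has a trivial commutator.

We now choose $M$ and the class. Let $F$ be the part in homological degrees $0,\ldots,n-1$ of the
minimal free resolution of $k$ over $\Lambda$, and let $M=H_{n-1}(F)$. There is an exact triangle
\[
F\la k\stackrel{\epsilon}{\la}M[n].
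\]
Consider the complex of $kV$-modules $X=kV\otimes^L_{kG}k$. Its homology modules $H_j(W,k)$ are
trivial, since $W$ is central. The inflation of $\epsilon$ corresponds by adjunction to the
composite $X\to k\to M[n]$ in the derived category of $\Lambda$.

Suppose that this composite vanishes. Let $X'$ be the canonical truncation of $X$ which keeps the
homology in degrees $<n$. The map $\Hom(X',M[n])\to\Hom(X,M[n])$ is injective, so the augmentation
$X'\to k$ lifts to $F$. Consider the composite
\begin{equation}\label{ghost}
k\la\Lambda\la X'\la F,
\end{equation}
where the first arrow is the inclusion of the socle and the second represents $1\in H_0(X')$. The
map $\Lambda\to F$ is then the inclusion of the term of degree zero. Now $F$ is a bounded complex of
injective $\Lambda$-modules, and by minimality its differential kills the socles. Hence
(\ref{ghost}) is non-zero in the derived category.

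On the other hand, put $M_i=\Lambda/(u_{i+1},\ldots,u_n)$. The inclusion of the socle is the
composite of the $n$ maps $M_{i-1}\to M_i$ given by multiplication by $u_i$. By the K\"unneth
formula, each of them induces zero on $\Ext^*_\Lambda(-,k)$. The complex $X'$ is an iterated
extension of $n$ shifted trivial modules. By induction on the number of layers, a composite of $n$
such maps induces zero on $\Hom(-,X')$. So (\ref{ghost}) vanishes, which is a contradiction. The
class $\omega=\rho^*\epsilon$ is therefore non-zero.
\end{proof}

\begin{remark}{\rm
In degree three there is a small example. Let $p$ be odd, and let $G$ be the kernel of
$SL_2(\Z/p^3)\to SL_2(\F_p)$, of order $p^6$. The map $1+pX\mapsto X$ from $G$ to
$V=\mathfrak{sl}_2(\F_p)$ is anisotropic, since commuting elements of this Lie algebra are linearly
dependent. Let $\alpha$ be the product of a basis of $H^1(V,\F_p)$. The argument of {\it i)}, with
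$D=C_0$, shows that $c_2(\rho^*\alpha)=0$.

By Lazard \cite{laz}, the first congruence subgroup $\Gamma$ of $SL_2(\Z_p)$ is an orientable
Poincar\'e group of dimension three, whose mod $p$ cohomology is the exterior algebra on
$H^1(V,\F_p)$. Thus $\alpha$ is non-zero in $H^3(\Gamma,\Q_p/\Z_p)$, and hence in $H^3(G,\C^*)$. By
theorem \ref{th:graph}, the group $H_3(G)$ is not generated by graph manifolds.}
\end{remark}

\end{document}
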